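\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An elementary proof of scattering for the energy-critical\\ shifted wave equation on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shen proved local existence and uniqueness, a Morawetz inequality and radial scattering for the energy-critical shifted wave equation on $\Hn$, $3\le n\le5$. We give a short, self-contained proof of all three statements. It uses no Fourier analysis on $\Hn$, and it quotes no dispersive, Strichartz or Sobolev estimate on $\Hn$. A short additional argument removes the radial hypothesis, as Shen expected to be possible.
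\end{abstract}

\section{Introduction}

Let $3\le n\le5$ and put
\[
\rho=\frac{n-1}2,\qquad p=\frac{n+2}{n-2},\qquad F(u)=|u|^{p-1}u,\qquad D=(-\Delta_{\Hn}-\rho^2)^{1/2}.
\]
We study the equation
\begin{equation}\label{nlw}
u_{tt}+D^2u=\zeta F(u),\qquad \zeta=\pm1,
\end{equation}
in the energy space $\cH=H^{0,1}\times L^2$, where $H^{0,1}=D^{-1}L^2(\Hn)$ has norm $\|Du\|_2$. Write $\vec u=(u,u_t)$, let $S(t)$ be the free propagator on $\cH$, and let $Y(J)=L^p(J;L^{2p}(\Hn))$. As in \cite{Shen}, a \emph{solution} on an interval $I$ has $\vec u\in C(I;\cH)$, lies in $Y(J)$ for each compact $J\subset I$, and satisfies Duhamel's formula. It \emph{scatters} if $I=\R$ and there are $\vec v_\pm\in\cH$ with $\|\vec u(t)-S(t)\vec v_\pm\|_\cH\to0$ as $t\to\pm\infty$. We write $r$ for the distance to a chosen origin.

\begin{theorem}[Shen \cite{Shen}]\label{main}
Let $(u_0,u_1)\in\cH$.
\begin{enumerate}
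\item[(I)] For either sign, \eqref{nlw} has a unique maximal solution on an interval $(-T_-,T_+)$ with $\vec u(0)=(u_0,u_1)$. The energy $E=\frac12\|\vec u\|_\cH^2-\frac{\zeta}{p+1}\|u\|_{p+1}^{p+1}$ is finite and conserved.
\item[(II)] If $\zeta=-1$, then
$\displaystyle\int_{-T_-}^{T_+}\!\int_{\Hn}\rho\coth r\,|u|^{p+1}\,d\mu\,dt\le nE$.
\item[(III)] If $\zeta=-1$ and the data are radial, then $u$ is global and scatters.
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
The only proof of Theorem~\ref{main} that I know is the original one. Its linear part starts from the Strichartz estimates of Anker, Pierfelice and Vallarino \cite{APV}, which extend those of Tataru \cite{Tat} and rest on spherical Fourier analysis. It adds a separate low-frequency analysis using the Harish-Chandra $\mathbf c$-function and the Kunze--Stein phenomenon, a truncation lemma for the Duhamel integral, and Sobolev embeddings on $\Hn$. The Morawetz inequality is proved as in the subcritical work of Shen and Staffilani \cite{SS}, using long-time perturbation theory, space-time mollification and cutoffs. Non-radial scattering is left open in \cite{Shen}. Lawrie, Oh and Shahshahani \cite{LOS} proved non-radial scattering on $\mathbb H^3$ by concentration compactness, but for equations with a spectral gap, which excludes \eqref{nlw}.

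\paragraph{What is new.}
Our proof uses none of this machinery.
\begin{itemize}
\item The Strichartz estimates are proved from scratch. We slice $\cos(tD)D^{-2}$ according to the distance from the light cone and bound the kernel of each slice by the second derivative of a bump function. One computation covers all frequencies, all times and all three dimensions.
\item The Sobolev inequality needed to define $E$ follows from the Strichartz estimate in three lines.
\item The Morawetz inequality follows from two identities in the variables $(t,r)$. The nonlinear equation is never regularized.
\end{itemize}
The contraction argument is standard. The short deduction of (III) from (II) is Shen's, and it goes back in $\R^n$ to Ginibre, Soffer and Velo \cite{GSV}. Both are included. The proof of Theorem~\ref{main} ends in Section~\ref{s:rad}. In Section~\ref{s:nonrad} the same lemmas give a stronger result, which to my knowledge is new.

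\begin{theorem}\label{nonrad}
Statement {\rm(III)} holds for all data in $\cH$, radial or not.
\end{theorem}

\paragraph{Tools.}
We use the spectral theorem, Riesz--Thorin interpolation, and two inequalities on the line. These are Hardy's inequality $\|w/r\|_{L^2(0,\infty)}\le2\|w'\|_{L^2(0,\infty)}$ for $w(0)=0$, and the Hardy--Littlewood--Sobolev inequality
\begin{equation}\label{hls}
\iint|t-s|^{-2/a}|k(t)||k(s)|\,ds\,dt\lesssim\|k\|_{L^{a'}(\R)}^2,\qquad 2<a<\infty.
\end{equation}
We also use textbook facts valid on every complete manifold: $\Delta$ is essentially self-adjoint on $C_c^\infty$, local elliptic regularity holds, linear waves travel at speed at most one, and smooth data and sources give smooth linear waves. Complex functions are regarded as $\R^2$-valued, with products read as dot products.

\section{The energy space}

Take polar coordinates $(r,\omega)$ about any point and put $w=u\sinh^\rho r$. The map $u\mapsto w$ is unitary from $L^2(\Hn)$ to $L^2(dr\,d\omega)$. From $\Delta=\partial_r^2+2\rho\coth r\,\partial_r+\sinh^{-2}r\,\Delta_\omega$ we get
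\begin{equation}\label{conj}
\sinh^\rho r\,(-\Delta-\rho^2)u=-w_{rr}+\frac{-\Delta_\omega w+\rho(\rho-1)w}{\sinh^2r}.
\end{equation}
Since $\rho\ge1$, integration by parts shows that $-\Delta-\rho^2\ge0$ and that, for $u\in C_c^\infty$,
\begin{equation}\label{form}
\|Du\|_2^2=\iint|w_r|^2\,d\omega\,dr+2\int_0^\infty Q\,dr,\qquad
Q:=\int\frac{|\nabla_\omega w|^2+\rho(\rho-1)|w|^2}{2\sinh^2r}\,d\omega\ge0 .
\end{equation}
Hardy's inequality now gives
\begin{equation}\label{hardy}
\|u/r\|_2\le2\|Du\|_2 .
\end{equation}
So $D$ is injective, the completion $H^{0,1}$ of $C_c^\infty$ in the norm $\|Du\|_2$ lies in $L^2_{\rm loc}$, and \eqref{form} and \eqref{hardy} hold on $H^{0,1}$. The dual form of \eqref{hardy} is $\|D^{-1}\phi\|_2\le2\|r\phi\|_2$. In particular $D^{-1}\phi\in L^2$ for every $\phi\in C_c^\infty$.

The free wave with data $(u_0,u_1)$ is $\cos(tD)u_0+D^{-1}\sin(tD)u_1$, and $S(t)$ is unitary on $\cH$. Duhamel's formula for $u_{tt}+D^2u=G\in L^1L^2$ reads
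\begin{equation}\label{duh}
S(-t)\vec u(t)=S(-t_0)\vec u(t_0)+\int_{t_0}^tS(-s)(0,G(s))\,ds .
\end{equation}
It shows that $\vec u$ is continuous in $\cH$, that $\|\vec u(t)\|_\cH\le\|\vec u(t_0)\|_\cH+\|G\|_{L^1L^2}$, and that
\begin{equation}\label{linen}
\Big[\tfrac12\|\vec u\|_\cH^2\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\ip G{u_t}\,dt .
\end{equation}

\section{Strichartz estimates}

The first lemma comes from the classical inversion of the Abel transform (see \cite{Koo}), which we derive directly.

\begin{lemma}\label{kernel}
Let $H\in C_c^\infty(1,\infty)$ be supported in an interval of length $\ell$, and let
$W=\int_0^\infty H(\cosh s)\cos(sD)\,ds$. Then $\|W\|_{L^1\to L^\infty}\lesssim\ell^{2-\rho}\|H''\|_\infty$.
\end{lemma}

\begin{proof}
The operator $W$ is a rapidly decreasing function of $D$, so it has a smooth kernel by elliptic regularity. It commutes with isometries, so the kernel is $K(\cosh d)$, where $d$ is the distance and $K$ is continuous. By finite speed of propagation, $K$ has compact support.

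We find $K$ by testing on plane waves. Use the half-space model $\{(x,y):x\in\R^{n-1},\,y>0\}$ and write $y=e^s$, $x=\sqrt{2y}\,\xi$. The distance to $o=(0,1)$ and the volume element satisfy
\[
\cosh d=\frac{|x|^2+y^2+1}{2y}=\cosh s+|\xi|^2,\qquad d\mu=\frac{dx\,dy}{y^n}=2^\rho e^{-\rho s}\,d\xi\,ds .
\]
On functions of $s$ alone, $\Delta+\rho^2=(\partial_s-\rho)^2$. So for $\varphi\in C_c^\infty(0,\infty)$ the free wave with data $(e^{\rho s}\varphi(s),0)$ is $\frac12e^{\rho s}(\varphi(s+t)+\varphi(s-t))$. Its value at $o$ is $\frac12\varphi(t)$ for $t>0$. Apply $W$ to $e^{\rho s}\varphi(s)$, cut off outside a large ball, and evaluate at $o$. By finite speed the cutoff has no effect, and we obtain
\[
\tfrac12\int H(\cosh s)\varphi(s)\,ds=2^\rho\iint K(\cosh s+|\xi|^2)\varphi(s)\,d\xi\,ds .
\]
Hence $H(z)=2^{\rho+1}\int_{\R^{n-1}}K(z+|\xi|^2)\,d\xi$ for $z\ge1$. Integrate over $5-n$ further variables (none if $n=5$):
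\[
2^{-\rho-1}\int_{\R^{5-n}}H(z+|\eta|^2)\,d\eta=\int_{\R^4}K(z+|\xi|^2)\,d\xi=\pi^2\int_z^\infty(\sigma-z)K(\sigma)\,d\sigma .
\]
Differentiating twice gives
\[
K(z)=2^{-\rho-1}\pi^{-2}\int_{\R^{5-n}}H''(z+|\eta|^2)\,d\eta .
\]
Here $|\eta|^2$ is confined to an interval of length $\ell$. Since $5-n\le2$, such $\eta$ form a set of measure $\lesssim\ell^{(5-n)/2}=\ell^{2-\rho}$.
\end{proof}

The next proof combines the usual $TT^*$ argument \cite{GV} with slicing and interpolation in the manner of Tomas \cite{Tom}.

\begin{proposition}\label{str}
Let $2<a,q<\infty$ and $\frac1a+\frac nq\ge\frac n2-1$. If $u_{tt}+D^2u=G$ on an interval $J\ni t_0$, then, with a constant independent of $J$,
\[
\|u\|_{L^a(J;L^q)}\lesssim\|\vec u(t_0)\|_\cH+\|G\|_{L^1(J;L^2)} .
\]
\end{proposition}

\begin{proof}
We first show that, for $t\ne0$ and $\phi,\psi\in C_c^\infty$,
\begin{equation}\label{disp}
|\ip{\cos(tD)D^{-1}\phi}{D^{-1}\psi}|\lesssim|t|^{-2/a}\|\phi\|_{q'}\|\psi\|_{q'} .
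\end{equation}
We may assume $t>0$.

\emph{Slicing.} Fix a real $g\in C_c^\infty(2,3)$ with $\int g(x)x^{-2}dx=-1$, and put $\hat g(\xi)=\int g(x)e^{ix\xi}dx$. Then
\[
\int_0^\infty\xi\,\hat g(\xi)\,d\xi=\lim_{\eps\downarrow0}\int\frac{g(x)}{(\eps-ix)^2}\,dx=1 .
\]
For $\delta>0$ let $h_\delta(s)=\delta g((s-t)/\delta)$ and $W_\delta=\int h_\delta(s)\cos(sD)\,ds$. Thus $W_\delta=m_\delta(D)$ with $m_\delta(\lambda)=\delta^2\operatorname{Re}(e^{it\lambda}\hat g(\delta\lambda))$. For $\lambda>0$ we get $\int_0^\infty\lambda^2m_\delta(\lambda)\frac{d\delta}\delta=\cos t\lambda$, and the integral of the absolute value is at most $\int_0^\infty\xi|\hat g|\,d\xi<\infty$. By the spectral theorem and Fubini's theorem,
\begin{equation}\label{slice}
\ip{\cos(tD)D^{-1}\phi}{D^{-1}\psi}=\int_0^\infty\ip{W_\delta\phi}\psi\,\frac{d\delta}\delta .
\end{equation}

\emph{One slice.} Clearly $\|W_\delta\|_{L^2\to L^2}\lesssim\delta^2$. Put $R=t+3\delta$ and write $h_\delta(s)=H(\cosh s)$. The support of $h_\delta$ lies in $[R-\delta,R]\subset[2R/3,R]$, where $\coth s\le1+1/\delta$. So Lemma~\ref{kernel} applies with
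\[
\ell=\delta\sinh R,\qquad |H''(\cosh s)|=\frac{|h_\delta''-\coth s\;h_\delta'|}{\sinh^2s}\lesssim\frac{1+R}{\delta\sinh^2(2R/3)} .
\]
Since $2-\rho\le1$, it gives
\[
\|W_\delta\|_{L^1\to L^\infty}\lesssim\delta^{1-\rho}\,\frac{(1+R)\sinh^{2-\rho}R}{\sinh^2(2R/3)}\lesssim\delta^{1-\rho}R^{-\rho}e^{-R/4}.
\]

\emph{Summing.} Put $\theta=1-2/q\in(0,1)$ and $\beta=2-(1+\rho)\theta$. The hypothesis on $(a,q)$ says that $n\theta\le2+2/a$, or equivalently $\rho\theta\le\beta+2/a$. It implies $\theta<3/n\le4/(n+1)$, so $\beta>0$. By Riesz--Thorin,
\[
\|W_\delta\|_{L^{q'}\to L^q}\lesssim\delta^\beta R^{-\rho\theta}e^{-\theta R/4}\lesssim\delta^\beta(t+3\delta)^{-\beta-2/a}.
\]
The integral of the right side against $d\delta/\delta$ is $Ct^{-2/a}$. With \eqref{slice}, this proves \eqref{disp}.

\emph{Duality.} Let $v$ be the free wave with data $(u_0,u_1)$, and let $\Phi\in C_c^\infty(\R\times\Hn)$. Put $X_0=\int\cos(tD)D^{-1}\Phi(t)\,dt$ and $X_1=\int\sin(tD)D^{-1}\Phi(t)\,dt$. Then $\int\ip v\Phi\,dt=\ip{Du_0}{X_0}+\ip{u_1}{X_1}$. By \eqref{disp} and \eqref{hls},
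\[
\|X_0\|_2^2+\|X_1\|_2^2=\iint\ip{\cos((t-s)D)D^{-1}\Phi(t)}{D^{-1}\Phi(s)}\,ds\,dt\lesssim\|\Phi\|_{L^{a'}L^{q'}}^2 .
\]
Hence $\|v\|_{L^aL^q}\lesssim\|(u_0,u_1)\|_\cH$. The Duhamel term is an integral over $s$ of free waves with data $(0,G(s))$ at time $s$, each restricted to a time interval. Minkowski's inequality completes the proof.
\end{proof}

\section{Proof of (I)}

\paragraph{Existence and uniqueness.}
Proposition~\ref{str} applies to $(a,q)=(p,2p)$, since $p>2$. We have $\|F(u)\|_{L^1L^2}=\|u\|_Y^p$ and, by H\"older's inequality,
\[
\|F(u)-F(\tilde u)\|_{L^1L^2}\lesssim(\|u\|_Y+\|\tilde u\|_Y)^{p-1}\|u-\tilde u\|_Y .
\]
Let $v$ be the free wave with the given data and let $\eps_0>0$ be a small constant. On a short interval $J$ around $0$ we have $\|v\|_{Y(J)}\le\eps_0$. Then
\[
u\mapsto v+\zeta\int_0^tD^{-1}\sin((t-s)D)F(u(s))\,ds
\]
is a contraction of the ball of radius $2\eps_0$ in $Y(J)$, and its fixed point is a solution. Any two solutions have small $Y$ norms on short intervals. So the same estimate shows that if their data agree at one time, they agree near that time, and hence on their common interval. Gluing gives the unique maximal solution.

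We record the usual criterion:
\begin{equation}\label{crit}
u\in Y([t_0,T_+))\text{ for some }t_0<T_+\quad\Longrightarrow\quad T_+=\infty\text{ and $u$ scatters as }t\to+\infty .
\end{equation}
Indeed, then $F(u)\in L^1([t_0,T_+);L^2)$, so $S(-t)\vec u(t)$ converges in $\cH$ as $t\uparrow T_+$ by \eqref{duh}. If $T_+$ were finite, $\vec u(t)$ would converge too, and we could continue $u$ from the limit.

\paragraph{Energy.}
Suppose $u\in Y([t_1,t_2])$ and $u_t\in L^\infty L^2$. Then $\|F(u)u_t\|_{L^1L^1}\le\|u\|_Y^p\|u_t\|_{L^\infty L^2}$. The chain rule in $t$, applied for almost every $x$, therefore gives
\begin{equation}\label{chain}
\|u(t_2)\|_{p+1}^{p+1}=\|u(t_1)\|_{p+1}^{p+1}+(p+1)\int_{t_1}^{t_2}\ip{F(u)}{u_t}\,dt .
\end{equation}
Apply this first to $v=\cos(tD)\phi$ with $\phi\in C_c^\infty$. This wave is bounded in $L^2$ and lies in $Y(\R)$. Along some sequence of times it therefore tends to $0$ in $L^{2p}$, and hence in $L^{p+1}$. Thus
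\[
\|\phi\|_{p+1}^{p+1}\lesssim\|v\|_{Y(\R)}^p\|v_t\|_{L^\infty L^2}\lesssim\|D\phi\|_2^{p+1}.
\]
So $H^{0,1}$ embeds in $L^{p+1}$, and $E$ is finite. For a solution of \eqref{nlw}, identities \eqref{linen} and \eqref{chain} show that $E$ is conserved. \qed

\section{Proof of (II)}

From now on $\zeta=-1$. Let $\gamma=\rho(p-1)>2$. With $w$ and $Q$ as in \eqref{form}, define functions of $(t,r)$ by
\[
N=\frac12\int|w_t+w_r|^2\,d\omega,\qquad P=\frac{\sinh^{-\gamma}r}{p+1}\int|w|^{p+1}\,d\omega,\qquad e=N+Q+P .
\]
Equivalently $P=\frac1{p+1}\sinh^{2\rho}r\int|u|^{p+1}d\omega$, so $P\,dr$ is the radial distribution of the potential energy. By \eqref{form}, $\int_0^\infty e\,dr\le2E$. Up to a factor $2$, the density $e$ is the hyperbolic analogue of the inward energy that Shen \cite{Shen2} used, with weights in $t+r$, for wave equations on $\R^3$. Theorem~\ref{main} needs only the case $f\equiv1$ of the next lemma.

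\begin{lemma}\label{mor}
Let $u$ be a solution on $[t_1,t_2]$, and let $f\ge0$ be bounded and Lipschitz. With $f$ and $f'$ evaluated at $t+r$,
\[
\Big[\int_0^\infty fe\,dr\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_0^\infty\Big(f\coth r\,(2Q+\gamma P)-2f'\,(Q+P)\Big)dr\,dt\le0 .
\]
\end{lemma}

\begin{proof}
\emph{The linear terms.} Let $u_{tt}+D^2u=G$, and put $B=\sinh^\rho r\int G\,(w_t+w_r)\,d\omega$. Suppose first that $\vec u(t_1)$ and $G$ are smooth and compactly supported. Write the equation for $w$ using \eqref{conj}, multiply by $w_t+w_r$ and integrate in $\omega$:
\[
(\partial_t-\partial_r)N+(\partial_t+\partial_r)Q+2\coth r\;Q=B .
\]
Now multiply by $f$ and integrate in $t$ and $r$. At $r=0$ the boundary term on the left is $f(N-Q)$. It is nonnegative, because $\nabla_\omega u=O(r)$ and so
\[
Q=\tfrac12\sinh^{2\rho-2}r\int\big(|\nabla_\omega u|^2+\rho(\rho-1)|u|^2\big)\,d\omega\to0\qquad(r\to0).
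\]
Therefore
\begin{equation}\label{m1}
\Big[\int f(N+Q)\,dr\Big]_{t_1}^{t_2}+\iint(2f\coth r-2f')\,Q\,dr\,dt\le\iint fB\,dr\,dt .
\end{equation}
By density, \eqref{m1} holds for all $(\vec u(t_1),G)\in\cH\times L^1L^2$. Indeed, Fatou's lemma applies to the term $f\coth r\;Q$, and every other term depends continuously on $(\vec u(t_1),G)$ by \eqref{form} and \eqref{duh}. In particular \eqref{m1} holds for our solution, with $G=-F(u)$.

\emph{The nonlinear term.} For this $G$, the chain rule along almost every line parallel to the $t$ or $r$ axis gives
\[
(\partial_t+\partial_r)P+\gamma\coth r\;P=-B .
\]
By \eqref{hardy}, $\int r^{-1}P\,dr\le\|F(u)\|_2\|u/r\|_2$ is integrable in $t$. Also $\coth r\le1+1/r$, $F(u)\in L^1L^2$, and $w_t,w_r$ are bounded in $L^2(dr\,d\omega)$. Hence $P$, $P/r$, $P_t$ and $P_r$ are integrable on $(t_1,t_2)\times(0,\infty)$. For almost every $t$, then, $P$ has limits at $r=0$ and $r=\infty$, and both must be zero. Multiplying by $f$ and integrating gives
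\[
\Big[\int fP\,dr\Big]_{t_1}^{t_2}+\iint(\gamma f\coth r-2f')\,P\,dr\,dt=-\iint fB\,dr\,dt .
\]
Add this to \eqref{m1}.
\end{proof}

Taking $f\equiv1$ gives $\gamma\iint\coth r\;P\,dr\,dt\le2E$ on every compact subinterval of $(-T_-,T_+)$. Since $\gamma/(p+1)=2\rho/n$, this is (II). \qed

\section{Proof of (III)}\label{s:rad}

For $2<b\le\infty$ let $Z_b=L^bL^q$, where $\frac1b+\frac nq=\frac n2-1$. Thus
\[
Z_p=Y,\qquad Z_\infty=L^\infty L^{p+1},\qquad Z_m=L^mL^m\quad\text{for } m=\frac{2(n+1)}{n-2}>p .
\]
We may assume $E>0$. By time reversal, it suffices to treat positive times.

\begin{lemma}\label{boot}
For each $b\in(p,\infty]$ there is $\eta=\eta(n,b,E)>0$ such that $\|u\|_{Z_b([t_0,T_+))}\le\eta$ implies $u\in Y([t_0,T_+))$.
\end{lemma}

\begin{proof}
Fix $a\in(2,p)$. For $t_0\le t<T_+$, Proposition~\ref{str} gives
\begin{equation}\label{X}
X(t):=\|u\|_{Z_a([t_0,t])}\le C\sqrt E+C\|u\|_{Y([t_0,t])}^p .
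\end{equation}
So $X$ is finite and continuous, and $X(t_0)=0$. As $a<p<b$, H\"older's inequality gives $\|u\|_{Y([t_0,t])}^p\le\eta^\kappa X(t)^{p-\kappa}$ for a fixed $\kappa\in(0,p)$. Choose $\eta$ with $\eta^\kappa(2C\sqrt E)^{p-\kappa}<\sqrt E$. Then \eqref{X} prevents $X$ from taking the value $2C\sqrt E$. Hence $X$ is bounded, and so is $\|u\|_{Y([t_0,t])}$.
\end{proof}

If the data are radial, then $u$ is radial by uniqueness. By \eqref{form} and Cauchy--Schwarz, $|w|\le\int_0^r|w_r|\lesssim\sqrt{Er}\le\sqrt{E\sinh r}$. Hence $|u|^{2/(n-2)}\lesssim_E1/\sinh r\le\coth r$, and so
\[
|u|^m\lesssim_E\coth r\,|u|^{p+1}.
\]
By (II), $u\in Z_m([0,T_+))$. Its $Z_m([t_0,T_+))$ norm is thus at most $\eta$ for $t_0$ close enough to $T_+$. Lemma~\ref{boot} and \eqref{crit} give (III). This completes the proof of Theorem~\ref{main}. \qed

\section{Removing the radial hypothesis}\label{s:nonrad}

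We now prove Theorem~\ref{nonrad}. As in the Euclidean work of Shatah and Struwe \cite{ShSt} and of Bahouri and Shatah \cite{BS}, it suffices to show that the potential energy does not concentrate in finite time and decays at infinity. Both facts follow from Lemma~\ref{mor} with a weight that vanishes at $0$.

\paragraph{Localization.}
Call a relatively open set $\Omega\subset[t_0,T_+)\times\Hn$ \emph{past-closed} if, with each $(t,x)$, it contains all $(s,y)$ with $t_0\le s\le t$ and $d(x,y)\le t-s$. By finite speed, $u$ agrees on such a set with the linear wave that has data $\vec u(t_0)$ and source $-F(1_\Omega u)$. So \eqref{X}, and with it Lemma~\ref{boot}, holds for $1_\Omega u$ in place of $u$. Take $b=\infty$ and put $\eta_0=\eta^{p+1}/(p+1)$. We conclude:
\begin{quote}
$(*)$ If the potential energy of $u$ in every time slice of a past-closed set $\Omega$ is at most $\eta_0$, then $1_\Omega u\in Y([t_0,T_+))$.
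\end{quote}

\paragraph{Monotonicity.}
Let $f:[0,\infty)\to[0,1]$ be Lipschitz, with $f(s)/s$ nonincreasing. For $t\ge0$ we have $f'(t+r)\le f(t+r)/r\le f(t+r)\coth r$ almost everywhere. Since $\gamma>2$, Lemma~\ref{mor} shows that, for any origin and any solution on an interval in $[0,\infty)$,
\begin{equation}\label{mono}
t\mapsto\int_0^\infty f(t+r)\,e(t,r)\,dr\quad\text{is nonincreasing.}
\end{equation}

\paragraph{Decay at infinity.}
Take $f(s)=\min(1,s/R)$. By \eqref{mono} and dominated convergence, we can fix $R$ so large that
\begin{equation}\label{far}
\int_{\{r>0:\ t+r\ge R\}}P(t,r)\,dr\le\int_0^\infty\min(1,r/R)\,e(0,r)\,dr\le\eta_0\qquad(0\le t<T_+).
\end{equation}
If $T_+=\infty$, then $(*)$ applies to $[R,\infty)\times\Hn$, and $u$ scatters as $t\to+\infty$ by \eqref{crit}.

It remains to exclude $T:=T_+<\infty$. In that case, \eqref{far} and $(*)$ show that $u$ has finite $Y$ norm on the past-closed set $\{0\le t<T,\ r>R+t\}$. This set contains $[0,T)\times(\Hn\setminus\mathcal K)$, where $\mathcal K$ is the compact ball $\{r\le R+T\}$.

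\paragraph{No concentration.}
Fix $x_0\in\mathcal K$. Let $\tilde e$ and $\tilde P$ be the densities, with origin $x_0$, of the reversed solution $\tilde u(t)=u(T-t)$, $0<t\le T$. The measures $\tilde e(t,r)\,dr$ have mass at most $2E$. So along some sequence $t_k\downarrow0$ they converge weak-$*$ to a finite measure $\nu$ on $[0,\infty)$. Choose $\eps\in(0,T)$ so that the \emph{open} interval $(0,4\eps)$ has $\nu$-measure at most $\eta_0$. This is possible even if $\nu$ has an atom at $0$.

Let $\chi$ be Lipschitz and nonincreasing, equal to $1$ on $[0,3\eps]$ and to $0$ on $[4\eps,\infty)$. Given $\tau\in(0,\eps]$, put
\[
f(s)=\min(1,s/\tau)\,\chi(s).
\]
Then $f(s)/s$ is nonincreasing, $f(\tau+r)=1$ for $0\le r\le2\eps$, and $f(0)=0$. Also $f(t_k+\cdot)\to f$ uniformly. So \eqref{mono} gives
\[
\int_0^{2\eps}\tilde P(\tau,r)\,dr\le\lim_{k\to\infty}\int_0^\infty f(t_k+r)\,\tilde e(t_k,r)\,dr=\int f\,d\nu\le\nu\big((0,4\eps)\big)\le\eta_0 .
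\]
This holds for every $\tau\in(0,\eps]$. Hence $(*)$ applies to the past-closed set
\[
\{(t,x):\ T-\eps\le t<T,\ d(x,x_0)<\eps+T-t\}.
\]
In particular $u$ has finite $Y$ norm on $[T-\eps,T)\times\{d(x,x_0)<\eps\}$.

Finitely many of these balls cover $\mathcal K$. Together with the bound outside $\mathcal K$, this gives $u\in Y([t_0,T))$ for some $t_0<T$, contradicting \eqref{crit}. So $T_+=\infty$. Time reversal completes the proof of Theorem~\ref{nonrad}. \qed

\end{document}
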